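# Factorization and Polarization in Nonleptonic Decays of b-quark Hadrons

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive the transverse helicity amplitudes of $\bar B\to D^*V$, where $V$ is a light vector meson, in the heavy quark limit of QCD. The positive helicity amplitude factorizes to all orders in the interactions below the scale $m_b$. The negative helicity amplitude contains a soft gluon term of the same order as the factorized one, and we calculate its coefficient. The customary equality of hadronic and semileptonic polarizations therefore does not follow from the heavy quark limit. We replace it by two linear relations among angular coefficients that do. In $\Lambda_b\to\Lambda_cV$ both transverse amplitudes factorize.

## I. Introduction

Factorization entered the study of $B$ decays as a phenomenological hypothesis [1], supported by Bjorken's color transparency argument [2]. In their 1996 review, Browder, Honscheid and Pedrini [3] presented two kinds of evidence for it. The first compares hadronic and semileptonic rates. The second, due to Körner and Goldstein [4], compares polarizations:

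$$
\frac{\Gamma_L}{\Gamma_T}(\bar B^0\to D^{*+}\rho^-)=\frac{\Gamma_L}{\Gamma_T}(\bar B\to D^*\ell\bar\nu)\Big|_{q^2=m_\rho^2}. \tag{1}
$$

Equation (1) was regarded in Ref. [3] as free of QCD corrections. CLEO later found agreement with it, together with an indication of nonzero phases between the helicity amplitudes [5].

The rate test now has a firm basis. When the light meson has helicity zero, factorization has been established to two loops [6] and to all orders [7]. The coefficient $a_1$ is known at order $\alpha_s^2$ [8], and the first power correction has been estimated [9].

These results do not establish Equation (1). The transverse amplitudes are of order $m_V/m_b$, which is the size of the terms that the proofs discard. The most complete calculation of which we are aware, by Chang *et al.* [10], assumes the factorization formula for these amplitudes and evaluates the one-loop vertex corrections. There are also model calculations based on hard gluon exchange [11]. In charmless decays, Beneke, Rohrer and Yang [12] found that an endpoint divergence spoils factorization for negative helicity. They left positive helicity open.

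Here we determine which transverse amplitudes factorize in $b\to c$ decays. Let $H_\lambda$ be the amplitude for $V$ to have helicity $\lambda$, and let $F_\lambda$ be the corresponding product of QCD current matrix elements. Up to a common factor, the $F_\lambda$ are the semileptonic helicity amplitudes at $q^2=m_V^2$. The known leading-order result is $H_0=a_1F_0$. We add the following.

1. For positive helicity,
$$
H_+=a_1F_+\,\big[1+O(\alpha_s(m_b))+O(\Lambda/m_b)\big], \tag{2}
$$
where $\Lambda$ is the QCD scale.

2. For negative helicity, at leading order in $\alpha_s$ and $\Lambda/m_b$,
$$
H_-=\Big[a_1+\frac{c_2}{N_c}\,\kappa_V\,\Sigma\Big]F_-. \tag{3}
$$
The constant $\kappa_V$ is a moment of the distribution amplitudes of $V$. The complex number $\Sigma$ depends only on the $B\to D^*$ transition. Neither is suppressed by a power of $\alpha_s(m_b)$ or of $1/m_b$.

3. In $\Lambda_b\to\Lambda_cV$ no such term occurs at any order in $\alpha_s$.

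The derivation has the same status as the effective theory treatment of $H_0$. It works order by order in $\alpha_s$, and it assumes the usual separation into hard, hard-collinear, collinear and soft momenta, with convergent convolutions. We borrow two methods. Power counting from boost invariance is due to Beneke and Feldmann [13]. Mantry, Pirjol and Stewart [14] applied heavy quark spin symmetry after hard matching in their study of color suppressed decays.

## II. Hadronic Decays in the Heavy Quark Limit

### A. The Effective Hamiltonian

With $V-A$ currents and color indices $i,j$,

$$
H_{eff}=\frac{G_F}{\sqrt2}V_{cb}V_{ud}^*\big[c_1(\bar c_ib_i)(\bar d_ju_j)+c_2(\bar c_jb_i)(\bar d_iu_j)\big],\qquad a_1=c_1+\frac{c_2}{N_c}. \tag{4}
$$

The coefficients are evaluated at $\mu\sim m_b$. The meson $V$ may be a $\rho^-$ or an $a_1(1260)^-$, or a $K^{*-}$ if $d$ is replaced by $s$. We take $m_b\to\infty$ with $r=m_c/m_b$ fixed and $m_V\sim\Lambda$.

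Let $V$ move along $+z$ with energy $E$, and define $n=(1,0,0,1)$ and $\bar n=(1,0,0,-1)$. The heavy hadrons have velocities

$$
v=(1,\mathbf 0),\qquad v'=(\cosh\eta,0,0,-\sinh\eta),\qquad e^{-\eta}=r,
$$

and $w=v\cdot v'$. Arrows denote spin along $z$. For a transverse vector we write $X_\pm=X^x\pm iX^y$.

We absorb the coupling into the gluon field and use the covariant derivative $\partial+i(A+a)$, where $A$ is soft and $a$ is energetic. The gauge is $n\cdot A=\bar n\cdot a=0$.

When the hard scale is integrated out, $H_{eff}$ becomes a sum of static heavy quark bilinears multiplied by operators that create energetic light partons. We call the latter *sources*. Below the hard scale the heavy quark spins are conserved, up to $1/m_Q$ corrections [15].

For left-handed Weyl fields the product of currents has the spin structure $1\otimes1-\boldsymbol\sigma\otimes\boldsymbol\sigma$. The left-handed part of the moving charm spinor is $e^{\eta\sigma_z/2}$ times its value at rest. At tree level, and up to a common factor, the interaction is therefore

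$$
(c_\uparrow^\dagger b_\uparrow)(d_\downarrow^\dagger u_\downarrow)
-(c_\uparrow^\dagger b_\downarrow)(d_\downarrow^\dagger u_\uparrow)
-r\,(c_\downarrow^\dagger b_\uparrow)(d_\uparrow^\dagger u_\downarrow)
+r\,(c_\downarrow^\dagger b_\downarrow)(d_\uparrow^\dagger u_\uparrow). \tag{5}
$$

Assign to each operator a mass dimension $\Delta$ and a weight $\beta$ under boosts along $z$, with $\beta=+1$ for $\bar n\cdot p$. The twist of an energetic operator is $\Delta-\beta$. The fields $d_\downarrow$, $u_\downarrow$ and $a_\perp$ have twist one, while $d_\uparrow$ and $u_\uparrow$ have twist two. The four sources in Equation (5) thus have twists $t_0=2,3,3,4$.

One more tree-level source could have twist three. It consists of $d^\dagger_\downarrow u_\downarrow$ and a transverse gluon, of momentum $k\propto n$, emitted by a heavy quark. The heavy quark vertex is then $\Gamma=\not n(1-\gamma_5)$, and the two diagrams contain

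$$
\bar c\not a_\perp(m_c\!\not v'+m_c+\!\not k)\,\Gamma b,\qquad
\bar c\,\Gamma(m_b\!\not v+m_b-\!\not k)\not a_\perp b. \tag{6}
$$

Both vanish. The $\not k$ terms drop out because $n^2=0$. The others vanish by the Dirac equation, since $a_\perp\cdot v=a_\perp\cdot v'=0$.

Hard loops conserve light quark flavor and chirality, so $d_\downarrow^\dagger u_\downarrow$ remains the only source of twist two. It carries $J_z=0$. Two facts follow:

- The twist-two source does not flip the heavy quark spin at any order in $\alpha_s$.
- It multiplies only $c_\uparrow^\dagger b_\uparrow$ at tree level. The bilinear $c_\downarrow^\dagger b_\downarrow$ first accompanies it at order $\alpha_s(m_b)$.

### B. Power Counting

We next integrate out the hard-collinear virtuality $E\Lambda$. A source becomes a sum of terms $E^jO_cO_s$, up to logarithms. The collinear operator $O_c$ creates $V$. The soft operator $O_s$ acts, together with the heavy bilinear, between the heavy hadrons.

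The operator $O_s$ can contain inverse powers of $n\cdot\partial$, which come from propagators $1/(E\,n\cdot k)$. We therefore define its twist as $t_s=\Delta_s+\beta_s$, which these factors leave unchanged. In our gauge every light soft field contributes at least one unit to $t_s$.

The matching respects dimensions and boosts, so that

$$
\Delta_0=j+\Delta_c+\Delta_s,\qquad \beta_0=j+\beta_c+\beta_s.
$$

Subtracting these equations gives $2\Delta_s=t_0+t_s-t_c$, where $t_c$ is the twist of $O_c$. The collinear matrix element scales as $\Lambda^{t_c-1}$, and $O_s$ supplies a factor $\Lambda^{\Delta_s}$. Relative to $H_0$, the term is of order $(\Lambda/m_b)^p$ with

$$
p=\tfrac12(t_0+t_c+t_s)-2. \tag{7}
$$

There are three restrictions.

1. Since $O_c$ creates a meson, $t_c\ge2$ and both operators are bosonic. Hence $\Delta_s$ and $p$ are integers.
2. If there is no soft field, there is no hard-collinear propagator and $t_c=t_0$.
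3. A twist-two operator that creates helicity $\pm1$ is chirally odd. It can arise only if a pair of soft quark fields balances the chirality, which requires $t_s\ge2$. A light quark mass counts as one unit of $t_c$.

The only term with $p=0$ is $(t_0,t_c,t_s)=(2,2,0)$, and it has helicity zero. At $p=1$, the second restriction removes $(4,2,0)$ and $(2,4,0)$. For transverse $V$ the third removes $(3,2,1)$. Table I lists what remains.

**Table I.** All contributions to $H_\pm$ at order $\Lambda/m_b$.

| Term | $(t_0,t_c,t_s)$ | Light soft fields | Heavy bilinear at tree level |
|---|---|---|---|
| (a) | (3,3,0) | none | $c_\uparrow^\dagger b_\downarrow$ or $c_\downarrow^\dagger b_\uparrow$ |
| (b) | (2,3,1) | one gluon | $c_\uparrow^\dagger b_\uparrow$ |
| (c) | (2,2,2) | quark pair | $c_\uparrow^\dagger b_\uparrow$ |

Soft fields at the hard vertex do not add to this list. A soft gluon, a soft derivative or a $1/m_Q$ Lagrangian insertion costs one power of $\Lambda/m_b$, and it multiplies a transverse amplitude that already has $p\geq1$. A soft quark at the vertex permits $t_0=1$, for which Equation (7) still gives $p\ge0$, but it costs a further $(\Lambda/m_b)^{3/2}$.

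## III. Factorization of the Transverse Amplitudes

### A. Positive Helicity in $\bar B\to D^*V$

When $V$ has helicity $+1$, the $D^*$ has $J_z=-1$. Its light degrees of freedom have spin $1/2$, so the charm quark must have spin down.

Terms (b) and (c) create a charm quark with spin up, and no interaction below the hard scale reverses it at this power. They therefore cannot contribute to $H_+$ without a factor $\alpha_s(m_b)$, however strong the soft interactions are.

Term (a) has no light soft fields, so its matrix element is a product of a heavy factor and a collinear factor. The color octet part of the source has no overlap with $V$. By Equations (5) and (6), the singlet part at tree level is the local current $d_\uparrow^\dagger u_\downarrow$ with coefficient $a_1$. The same product of currents, with the same evolution below $m_b$, gives the leading term of $F_+$.

This establishes Equation (2). The argument applies to $\bar B^0$, $B^-$ and $\bar B_s$, and it does not require $V$ to be narrow.

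### B. Decays of b Baryons

The light degrees of freedom of the $\Lambda_b$ and $\Lambda_c$ have spin zero. Emission of a transverse $V$ must therefore flip the heavy quark spin. Terms (b) and (c) cannot do this at any order in $\alpha_s$, so only term (a) survives.

Each transverse amplitude is thus the baryon Isgur-Wise function times a convolution of hard kernels with twist-three distribution amplitudes of $V$. At tree level both equal $a_1F_\pm$. Consequently

$$
\frac{\Gamma_L}{\Gamma_T}(\Lambda_b\to\Lambda_cV)=\frac{\Gamma_L}{\Gamma_T}(\Lambda_b\to\Lambda_c\ell\bar\nu)\Big|_{q^2=m_V^2}\big[1+O(\alpha_s(m_b))+O(\Lambda/m_b)\big]. \tag{8}
$$

The same holds for $\Xi_b\to\Xi_cV$ between the spin-zero diquark states.

## IV. Final State Interactions for Negative Helicity

### A. The Soft Gluon Term

In $H_-$ the charm quark has spin up, so all three terms of Table I are allowed. Term (c) requires a hard-collinear gluon and is at least of order $\alpha_s(\sqrt{E\Lambda})$. Term (b) is present at tree level. It is generated by the color dipole interaction of the energetic partons [16], which flips the spin of the spectator.

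Since $t_s=1$, we need only the transverse soft field $\mathbf A(t)$ at the points $tn$ of the light ray, with $\mathbf A(\infty)=0$. This field acts for a time of order $1/\Lambda$, whereas the collinear state evolves over a time $E/\Lambda^2$. We may therefore solve the field equations to first order in $\mathbf A$ and identify the solution at $t=\infty$ with the collinear fields.

Let $\omega=i\bar n\cdot\partial/2$ and $\boldsymbol\pi=\mathbf k-\mathbf a-\mathbf A$, where $\mathbf k=-i\nabla_\perp$. The Weyl equation $(\pi^0+\boldsymbol\sigma\cdot\boldsymbol\pi)\psi=0$ becomes

$$
\psi_\uparrow=-\frac1{2\omega}\pi_-\psi_\downarrow,\qquad
i\frac{d\psi_\downarrow}{dt}=\Big[n\cdot a+\pi_+\frac1{2\omega}\pi_-\Big]\psi_\downarrow. \tag{9}
$$

Two twist-three operators create helicity $-1$:

- The operator $d_\downarrow^\dagger k_-u_\downarrow$ has a matrix element with distribution $K(x)$, where $x=1-\bar x$ is the momentum fraction of the $d$ quark.
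- The operator $d_\downarrow^\dagger a_-u_\downarrow$ has a distribution $G(x_d,x_u,x_g)$ in the three momentum fractions.

The $u$ field creates an antiquark, so $\omega$ is negative on it. The first of Equations (9) then gives the matrix element in term (a),

$$
\langle V|d_\downarrow^\dagger u_\uparrow|0\rangle=\frac{\cal N}{2E},\qquad
{\cal N}=\int\frac K{\bar x}-\int\frac G{x_u+x_g}. \tag{10}
$$

The integrals run over the momentum fractions, and ${\cal N}$ is proportional to $f_Vm_V$.

For term (b) we keep the part of the second of Equations (9) that is linear in $A_+$ and in either $k_-$ or $a_-$. Gauss's law requires $\partial_\mu a^\mu+i[A_\mu,a^\mu]=0$, so the relevant part of $n\cdot a$ is $[A_+,a_-]/(2x_gE)$. The fields at the weak vertex are

$$
u_\downarrow(0)=\Big(1+i\!\int_0^\infty\! W_u\,dt\Big)u_\downarrow,\qquad
d^\dagger_\downarrow(0)=d^\dagger_\downarrow\Big(1-i\!\int_0^\infty\! W_d\,dt\Big),
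$$

where

$$
\begin{aligned}
2EW_u&=\frac{A_+k_-}{\bar x}-\frac{A_+a_-}{x_u+x_g}+\frac{[A_+,a_-]}{x_g},\\[2pt]
2EW_d&=-\frac{A_+k_-}{x}+\frac{A_+a_-}{x_d}+\frac{[A_+,a_-]}{x_g}.
\end{aligned} \tag{11}
$$

We now project the collinear partons onto a color singlet, using $T^aT^a=C_F=4/3$ and $T^aAT^a=-A/6$. Relative to the two-parton term, the color factors in $W_u$ are $Aa\to A$ and $aA\to-A/8$. In $W_d$ these two factors are interchanged. The commutator thus gives $+9A/8$ in $W_u$ and $-9A/8$ in $W_d$.

Adding the terms, we obtain

$$
\langle V|d^\dagger_{\downarrow i}(0)\,u_{\downarrow j}(0)|0\rangle=\frac{i\kappa_V{\cal N}}{2EN_c}\,(S_+)_{ji}, \tag{12}
$$

with

$$
\kappa_V=1+\frac1{\cal N}\Big[\int\frac Kx+\int G\,\Big(\frac9{4x_g}+\frac1{8x_d}\Big)\Big] \tag{13}
$$

and

$$
\mathbf S=\int_0^\infty\! dt\,\mathbf A(t)=\int_0^\infty\! dt\;t\,(\mathbf E+\hat{\mathbf z}\times\mathbf B)_\perp(tn). \tag{14}
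$$

The last form follows from $d\mathbf A/dt=-(\mathbf E+\hat{\mathbf z}\times\mathbf B)_\perp$. It holds in any gauge if the chromoelectric and chromomagnetic fields are transported to the origin along the ray.

The matrix $S_+$ is traceless, so only $c_2$ multiplies Equation (12). Inserting Equations (10) and (12) into Equation (5) gives Equation (3), with

$$
\Sigma=-i\,\frac{\langle D^*|c_\uparrow^\dagger S_+b_\uparrow|\bar B\rangle}{\langle D^*|c_\uparrow^\dagger b_\downarrow|\bar B\rangle}. \tag{15}
$$

This ratio is dimensionless and is defined in the static theory. It contains no power of the heavy quark masses.

The integrals in Equation (13) converge for the standard endpoint behavior, in which $K$ vanishes at least as $x\bar x$ and $G$ as $x_dx_ux_g$ [17]. If $G$ is neglected, the Wandzura-Wilczek relation [17] gives

$$
\frac{K(x)}{\bar x}={\cal N}\int_0^x dy\,\frac{\phi_V(y)}{1-y},
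$$

where $\phi_V$ is the normalized twist-two distribution amplitude. Then

$$
\kappa_V=\int_0^1dy\,\phi_V(y)\,\frac{\ln(1/y)}{1-y}. \tag{16}
$$

At asymptotically large scales $G\to0$ and $\phi_V\to6y(1-y)$, so $\kappa_V\to3/2$. Near 1 GeV the three-parton term may change this value substantially.

### B. Evaluation for a Heavy Spectator

It remains to show that $\Sigma$ does not vanish identically. We give the spectator a mass $m$ much smaller than $m_c$ and $E$, but large enough for the mesons to be weakly coupled bound states. Equation (15) can then be calculated in QCD. The initial spin state is $(b_\uparrow\bar q_\downarrow-b_\downarrow\bar q_\uparrow)/\sqrt2$, and the final one is $c_\uparrow\bar q_\uparrow$.

**Large recoil.** For $\eta\gg\alpha_s$, a single gluon must change the spectator momentum from $mv$ to $mv'$. Its field is

$$
A^\mu(x)=C\,j^\mu e^{il\cdot x},\qquad l=m(v'-v),\qquad j^\mu=\bar u(v')\gamma^\mu u(v).
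$$

The constant $C$ contains the coupling, color factor, propagator and wave functions at the origin. It is common to both matrix elements. With $\bar uu=1$, the spin-conserving components are $v\cdot j=v'\cdot j=\cosh(\eta/2)$. The spin-raising component is $j_+=-2\sinh(\eta/2)$.

In the denominator of Equation (15) the gluon attaches to a heavy quark line. Since $v\cdot l=-v'\cdot l=m(w-1)$,

$$
\langle c_\uparrow^\dagger b_\downarrow\rangle=-\frac C{\sqrt2}\Big(\frac{v'\cdot j}{v'\cdot l}-\frac{v\cdot j}{v\cdot l}\Big)=\frac C{\sqrt2}\,\frac{2\cosh(\eta/2)}{m(w-1)}.
$$

In the numerator it attaches to $S_+$:

$$
\langle c_\uparrow^\dagger S_+b_\uparrow\rangle=\frac C{\sqrt2}\,\frac{ij_+}{n\cdot l}=\frac C{\sqrt2}\,\frac{-2i\sinh(\eta/2)}{m(e^\eta-1)}.
$$

The ratio gives

$$
\Sigma=-\frac{(1-r)^2}{2(1+r)}. \tag{17}
$$

Both $\alpha_s$ and $m$ have cancelled. In this limit of QCD, $|H_-/H_0|$ differs from its semileptonic value by a finite factor while $|H_+/H_0|$ does not. Equation (1) therefore fails at leading order.

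**Small recoil.** An independent calculation applies for $\eta\sim\alpha_s$. The spectator is then effectively static while the light partons pass. Its transition density is

$$
\varrho=e^{iQz}|\psi(R)|^2,\qquad |\psi|^2=\frac{e^{-2R/a_0}}{\pi a_0^3},\qquad Q=m\eta,\qquad a_0^{-1}=mC_F\alpha_s .
$$

The form factor is $\xi=\int\varrho\,d^3x=(1+y^2)^{-2}$, where $y=Qa_0/2$.

The spin flip comes from the chromomagnetic moment $\boldsymbol\mu=-2\pi C_F\alpha_s\boldsymbol\sigma/m$. Its field is $\mathbf B=\boldsymbol\mu\varrho-\nabla(\boldsymbol\mu\cdot\nabla U)$, where $\nabla^2U=\varrho$. On the $z$ axis this reduces to $\mathbf B_\perp=\frac12\boldsymbol\mu_\perp(\varrho+\partial_z^2U)$. Integrating Equation (14) by parts gives $\mathbf S=\frac12(\hat{\mathbf z}\times\boldsymbol\mu)\,I$, with

$$
I=\int_0^\infty\! dR\,R\,|\psi|^2\Big[e^{iQR}-\frac{\sin QR}{QR}\Big]=\frac{(iy-y^2)\,\xi}{2\pi a_0}.
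$$

Equation (15) becomes $\Sigma=2\pi C_F\alpha_sI/(m\xi)$, or

$$
\Sigma=\frac i2C_F\alpha_s\eta-\frac{\eta^2}4. \tag{18}
$$

The real part agrees with the expansion of Equation (17). The imaginary part involves the coupling at the bound state scale. Thus $H_-$ can have a strong phase that is suppressed neither by $\alpha_s(m_b)$ nor by a power of $1/m_b$.

To illustrate the size of the effect, take $c_1=1.12$ and $c_2=-0.27$ [3] with $\kappa_V=3/2$. The relative correction to $H_-$ is then $-0.13\,\Sigma$. Equation (17) with $r=0.38$ makes this about 2%. For a physical light spectator $\Sigma$ is nonperturbative, and we have not calculated it.

## V. Tests of Factorization with Angular Correlations

### A. Two Linear Relations

For $D^*\to D\pi$, with $V$ decaying to two pseudoscalars, the angular distribution is [5]

$$
\begin{aligned}
\frac{d^3\Gamma}{d\cos\Theta_{D^*}\,d\cos\Theta_V\,d\chi}\propto{}&4|H_0|^2\cos^2\Theta_{D^*}\cos^2\Theta_V
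+{\rm Re}(J_1e^{i\chi})\sin2\Theta_{D^*}\sin2\Theta_V\\
&+\big[|H_+|^2+|H_-|^2+2\,{\rm Re}(J_2e^{2i\chi})\big]\sin^2\Theta_{D^*}\sin^2\Theta_V .
\end{aligned} \tag{19}
$$

Here $\Theta_{D^*}$ and $\Theta_V$ are the helicity angles, $\chi$ is the angle between the decay planes, and

$$
J_1=H_+H_0^*+H_0H_-^*,\qquad J_2=H_+H_-^*.
$$

Integration over $\chi$ leaves $\Gamma_T$, of which about 90% comes from the unprotected amplitude $H_-$. The protected information is in the $\chi$ dependence.

Let $h=F_+/F_0$. This real number is measured in semileptonic decay, and we choose the origin of $\chi$ so that it is positive. We have the identity

$$
J_2-hJ_1+h^2|H_0|^2=(H_+-hH_0)(H_--hH_0)^*.
$$

The first factor on the right vanishes by Equation (2). Therefore

$$
{\rm Re}\,J_2=h\,{\rm Re}\,J_1-h^2|H_0|^2,\qquad {\rm Im}\,J_2=h\,{\rm Im}\,J_1. \tag{20}
$$

The corrections are of order $\alpha_s(m_b)$ and $\Lambda/m_b$ relative to $|J_2|$.

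These two relations replace Equation (1). They hold for any $\Sigma$, and they do not involve $|V_{cb}|$, $f_V$, $a_1$, production fractions or charm branching fractions. They are also unaffected by the ambiguity $H_+\leftrightarrow H_-^*$ of the angular fit. Terms in $\sin\chi$ and $\sin2\chi$ were discussed in Ref. [3] as signals of final state interactions. Equation (20) allows them at leading order and fixes their ratio.

### B. Comparison with Experiment

In terms of the usual form factor ratios $R_1$ and $R_2$,

$$
\frac{F_\pm}{F_0}=\frac{m_V}{m_B}\;\frac{1\mp R_1\sqrt{(w-1)/(w+1)}}{w-m_{D^*}/m_B-(w-1)R_2}. \tag{21}
$$

We use the parametrization of Ref. [18] with the rounded averages of Ref. [19]:

$$
R_1=1.27-0.12(w-1)+0.05(w-1)^2,\qquad R_2=0.85+0.11(w-1)-0.06(w-1)^2.
$$

The results are given in Table II. Varying the two intercepts by $0.03$ and $0.02$ changes $h$ by up to about 4%.

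**Table II.** Semileptonic amplitude ratios at $q^2=m_V^2$.

| $V$ | $w$ | $h=F_+/F_0$ | $F_-/F_0$ |
|---|---|---|---|
| $\rho$ | 1.475 | 0.101 | 0.34 |
| $K^*$ | 1.466 | 0.118 | 0.39 |
| $a_1(1260)$ | 1.432 | 0.168 | 0.53 |

The known part of the $\alpha_s(m_b)$ correction is small. The two-parton vertex corrections of Ref. [10], at $\mu=m_b$, multiply $H_+/H_0$ by approximately $1.015\,e^{-0.04i}$ for the $\rho$. A complete one-loop result would also include three-parton terms and the soft gluon term that accompanies $c_\downarrow^\dagger b_\downarrow$.

For $\bar B^0\to D^{*+}\rho^-$, CLEO [5] obtained $H_0=0.941\pm0.011$ and

$$
\begin{aligned}
|H_+|&=0.107\pm0.033, &\arg H_+&=1.42\pm0.27,\\
|H_-|&=0.322\pm0.030, &\arg H_-&=0.31\pm0.13,
\end{aligned}
$$

where we have combined the errors in quadrature. The central values give $J_1=0.304+0.007i$. Table III compares the two sides of Equation (20).

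**Table III.** Test of Equation (20). The errors ignore correlations and are only indicative.

| | Measured | From Equation (20) |
|---|---|---|
| ${\rm Re}\,J_2$ | $0.015\pm0.010$ | $0.022\pm0.004$ |
| ${\rm Im}\,J_2$ | $0.031\pm0.011$ | $0.001\pm0.004$ |

The first relation is satisfied, while the second shows a discrepancy. We cannot assign it a significance without the covariance matrix. CLEO quotes $2.75\sigma$ for nonzero phases in this mode.

These phases were interpreted as evidence for final state interactions [5]. At leading order in the heavy quark expansion, however, such interactions give an ${\rm Im}\,J_1$ ten times larger than ${\rm Im}\,J_2$. The measured central values have the opposite ordering. If this pattern persists, it will require power corrections as large as $H_+$ itself, partial waves omitted from the fit, or a change in the weak Hamiltonian.

## VI. Conclusions

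Factorization in $b\to c$ decays extends beyond the helicity zero amplitude. It holds for $H_+$ in $\bar B\to D^*V$ and for both transverse amplitudes in $\Lambda_b\to\Lambda_cV$. The remaining amplitude, $H_-$ in meson decay, contains one additional complex parameter at leading order, and Equation (13) gives its coefficient. An explicit calculation shows that this parameter need not vanish. The customary polarization test is therefore a consequence of the heavy quark limit for these baryons, but for mesons it must be replaced by Equation (20).

Three calculations remain to be done. The value of $\Sigma$ is unknown for a light spectator, and the one-loop correction to $H_+$ is incomplete. We have also not summed the Sudakov logarithms of the color octet source. These will modify the soft term in Equation (3), but they cannot affect the spin selection rule.

The CLEO result rests on about 560 signal events, so Belle II and LHCb should be able to test Equation (20) much more precisely. The modes $\bar B^0\to D^{*+}K^{*-}$ and $\bar B_s\to D_s^{*+}\rho^-$ are the cleanest, since they have neither an internal spectator nor a $W$-exchange amplitude.
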